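\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\eps}{\epsilon}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\caA}{{\cal A}}
\newcommand{\caS}{{\cal S}}
\newcommand{\one}{{\bf 1}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\qed}{\hfill$\square$\vskip.2cm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem{hypothesis}{Hypothesis}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Uniform Sup Norm Bounds for Planar Discontinuities\\
of $L^2$ Stable Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

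\begin{abstract}
Suppose that $L=\partial_t-P(D_x)$ is a $k\times k$ constant coefficient
system of order $m$ whose forward solution operators have norm at most $K$ on
$L^2(\RR^d)$. Suppose that the initial value and the source are piecewise
$H^s$, $s>d/2$, with a jump across a hyperplane, and that the source is
integrable in time. Then the solution is bounded on $[0,\infty[\times\RR^d$
by $73\,k\,(km+2)^3K$ times a norm of the data. For homogeneous strongly
hyperbolic systems this proves Rauch's conjecture that no rank condition on
the characteristic variety is needed. It also removes his assumption that the
variety is smooth, and allows lower order terms, dissipation and dispersion.
The $L^2$ hypothesis is necessary for the estimate, and the best constant
grows at least linearly with $k$.
\end{abstract}

\section{Introduction}

Let $P(\xi)$ be a polynomial on $\RR^d$ of degree at most $m$, $m\ge1$, with
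values in ${\rm Hom}(\CC^k)$. Define
\begin{equation}\label{eq:L}
L\ :=\ \partial_t-P(D_x),\qquad D_x:=i^{-1}\partial_x,\qquad
S(t):=e^{tP(D_x)} .
\end{equation}
Vectors carry the Euclidean norm and matrices the operator norm. The main
example is the homogeneous first order system
\begin{equation}\label{eq:hom}
L=\partial_t+\sum_{j=1}^dA_j\,\partial_{x_j},\qquad
P(\xi)=-iA(\xi),\qquad A(\xi):=\sum_jA_j\,\xi_j .
\end{equation}

\begin{hypothesis}\label{hyp:stable}
The operator $L$ is {\bf $L^2$ stable}, meaning that
$$
K\ :=\ \sup_{t\ge0,\ \xi\in\RR^d}\big\|e^{tP(\xi)}\big\|\ <\ \infty .
$$
\end{hypothesis}

Equivalently, the $S(t)$ with $t\ge0$ are uniformly bounded on $L^2(\RR^d)$.
For \eqref{eq:hom} this is exactly strong hyperbolicity.

Write $\widehat h(\xi)=\int e^{-ix\cdot\xi}h(x)\,dx$. Denote by $\caA$ the set
of $h\in L^2(\RR^d;\CC^k)$ for which
$\|h\|_\caA:=(2\pi)^{-d}\int|\widehat h|\,d\xi$ is finite. By Cauchy--Schwarz,
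$H^s(\RR^d)$ embeds in $\caA$ when $s>d/2$. For $\gamma:\RR\to\CC$ of bounded
variation set $\|\gamma\|_{BV}:=|\gamma(-\infty)|+{\rm Var}\,\gamma$.

\begin{definition}\label{def:X}
The space $X$ of {\bf planar fronts} consists of the finite sums
$$
g(x)=\sum_j\gamma_j(\omega_j\cdot x)\,h_j(x),\qquad
\gamma_j\in BV(\RR),\quad \omega_j\in\RR^d\setminus0,\quad h_j\in\caA .
$$
The norm $\|g\|_X$ is the infimum of $\sum_j\|\gamma_j\|_{BV}\|h_j\|_\caA$
over such representations.
\end{definition}

In particular $\|\one_\Pi\,h\|_X\le\|h\|_\caA$ for every half space $\Pi$.

\begin{hypothesis}\label{hyp:data}
The initial value $g$ belongs to $X$. The source $f$ belongs to
$L^1_{loc}([0,\infty[\,;L^2(\RR^d))$, and there is a $\mu\in L^1([0,\infty[)$
so that $f(t)\in X$ and $\|f(t)\|_X\le\mu(t)$ for almost all $t$.
\end{hypothesis}

The object of study is the solution $u\in C([0,\infty[\,;L^2(\RR^d))$ of
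\begin{equation}\label{eq:IVP}
Lu=f,\qquad u(0)=g .
\end{equation}

For \eqref{eq:hom}, the propagation of jumps along characteristic surfaces is
described by Courant and Lax \cite{CL}. Sup norm bounds do not follow from
boundedness of the data, since a symmetric system is well posed in $L^\infty$
only when the $A_j$ commute \cite{Brenner}. Rauch \cite{Rauch} treated strongly
hyperbolic systems \eqref{eq:hom} with $g=0$. His sources vanish outside
$0\le t\le T$, and are smooth with rapidly decreasing derivatives on each side
of a characteristic hyperplane. He proved that $u$ is bounded under two
further assumptions. Near the conormal of the hyperplane, the characteristic
variety must be the graph of an analytic function $\tau(\xi)$. And
$\tau_{\xi\xi}$ must either have rank $d-1$ there or vanish identically. He
conjectured that the rank assumption is superfluous
\cite[Remark 1.1]{Rauch}. We know of no later work on that question. The next
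theorem dispenses with both assumptions, and with homogeneity and
hyperbolicity as well.

\begin{theorem}\label{thm:main}
{\bf i.} Assume Hypotheses \ref{hyp:stable} and \ref{hyp:data}. Then the
solution of \eqref{eq:IVP} satisfies
\begin{equation}\label{eq:main}
\sup_{t\ge0}\|u(t)\|_{L^\infty(\RR^d)}\ \le\
C_{k,m}\,K\,\Big(\|g\|_X+\int_0^\infty\mu(t)\,dt\Big),
\qquad C_{k,m}:=73\,k\,(km+2)^3 .
\end{equation}

{\bf ii.} Conversely, let $P$ be any matrix polynomial. If
$\|S(t)g\|_{L^\infty}\le C_*\|g\|_X$ for all $t\ge0$ and all $g$ with
$\widehat g\in C_0^\infty$, then Hypothesis \ref{hyp:stable} holds with
$K\le C_*$.
\end{theorem}

Part {\bf ii} is elementary. It shows that the class of operators in part
{\bf i} cannot be enlarged.

\begin{example}\rm
Every symmetric hyperbolic system \eqref{eq:hom} has $K=1$. The bound is
uniform in the direction of the front. It covers directions where the
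curvature of a sheet degenerates, and those where sheets cross. A front normal
to an optic axis of a biaxial crystal is an instance of the latter.
\end{example}

\begin{example}\rm
More generally $K=1$ whenever $P(\xi)+P(\xi)^*\le0$. This includes the Dirac
equation with mass, and symmetric systems to which relaxation, viscosity or
dispersion respecting that inequality has been added. The constant in
\eqref{eq:main} does not depend on the size of the added terms.
\end{example}

\begin{example}\rm
The motivation in \cite{Rauch} comes from internal layers of width $\eps$. A
layer $g=\gamma(x_1/\eps)\,h(x)$ has $\|g\|_X\le\|\gamma\|_{BV}\|h\|_\caA$. Its
evolution is therefore bounded uniformly in both $\eps$ and $t$.
\end{example}

\begin{remark}\rm
Appendix \ref{sec:lower} shows that $C_{k,m}$ cannot be replaced by a constant
that is $o(k)$, even for symmetric hyperbolic systems with $d=2$. We have not
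determined the optimal power of $k$. Appendix \ref{sec:corner} shows that a
jump across a corner, or across a sphere, can produce an unbounded solution.
\end{remark}

Denote by $H^s(\{x_1\ne0\})$ the functions whose restrictions to the two half
spaces $\pm x_1>0$ belong to $H^s$.

\begin{corollary}\label{cor:conj}
Assume Hypothesis \ref{hyp:stable} and $s>d/2$. If $g\in H^s(\{x_1\ne0\})$ and
$f\in L^1\big([0,\infty[\,;H^s(\{x_1\ne0\})\big)$, then
$u\in L^\infty([0,\infty[\times\RR^d)$. In particular, the conclusion of the
main theorem of \cite{Rauch} holds for every strongly hyperbolic operator
\eqref{eq:hom}.
\end{corollary}

The restriction on $s$ is sharp, because $H^{d/2}$ contains unbounded functions.

Appendix A of \cite{Rauch} shows that when $\tau_{\xi\xi}\ne0$ the jump of
$\partial u/\partial x_1$ generically grows like $t$. Theorem \ref{thm:main}
leads to the matching upper bound.

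\begin{corollary}\label{cor:deriv}
Suppose that \eqref{eq:hom} is strongly hyperbolic, $f=0$, and
$g=\one_{x_1>0}\,h_++\one_{x_1<0}\,h_-$ with $h_\pm\in\caS(\RR^d)$. Let
$\Omega_t:=\{x:x_1\notin t\,{\rm Spec}\,A_1\}$. Then for each $\alpha\in\NN^d$
there is a $C$ so that for $t\ge0$,
$$
\|\partial_x^\alpha u(t)\|_{L^\infty(\Omega_t)}\ \le\ C\,(1+t)^{\alpha_1} .
$$
\end{corollary}

The proof of Theorem \ref{thm:main} begins in Section \ref{sec:line} by
restricting the symbol to lines conormal to the front. What is then needed is
a bound, independent of the coefficients of the matrix polynomial $Q$, for a
regularization of
\begin{equation}\label{eq:SW}
P.V.\int e^{Q(s)}\ \frac{ds}{s}\,.
\end{equation}
For scalar, purely imaginary $Q$ this is the inequality of Stein and Wainger
\cite{SW}, whose best constant is of order $\log m$ \cite{Parissis}.
Folch-Gabayet and Wright \cite{FW} extended it to real rational phases. A
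related scalar result is the boundedness of dispersive difference schemes on
data of bounded variation, due to Estep, Loss and Rauch \cite{ELR}. For
matrices the eigenvalues of $Q(s)$ are algebraic functions that may collide,
and $Q(s)$ need not be diagonalizable.

We avoid the eigenvalues by using the resolvent $(1+i\tau-Q(s))^{-1}$, which
is bounded and rational in both $\tau$ and $s$. Its singular integral in $s$
is a function $F(\tau)$. Section \ref{sec:resolvent} bounds \eqref{eq:SW} by
the total variation of $F$. Estimating a resolvent integral through the
variation of the integrand is the method of LeVeque and Trefethen \cite{LT}
and Spijker \cite{Spijker} for the Kreiss Matrix Theorem. Performing the other
integration first, and controlling the oscillation of the result by its
algebraic complexity, is in the spirit of the stationary set method of Basu,
Guo, Zhang and Zorin-Kranich \cite{BGZZ}.

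That $F$ is bounded follows from the estimates of Gonchar and Grigoryan
\cite{GG,Grigoryan} for the holomorphic part of a meromorphic function. The
main work is to bound its variation. Section \ref{sec:blaschke} writes $F$ as
an average of sums of products of bounded factors, each involving at most two
poles. Section \ref{sec:variation} estimates the variation of these factors
by counting zeros. The pieces are assembled in Section \ref{sec:proofs}.

\section{Reduction to an integral on a line}\label{sec:line}

For $0<\eps<1$ approximate the Heaviside function by
\begin{equation}\label{eq:chi}
\chi_\eps(y):=\big(e^{-\eps y}-e^{-y/\eps}\big)\one_{y>0},
\qquad{\rm so},\qquad
\widehat\chi_\eps(s)=\frac{\eps^{-1}-\eps}{(\eps+is)(\eps^{-1}+is)}\,.
\end{equation}
Then $0\le\chi_\eps\le1$ and $\chi_\eps\to\one_{y>0}$ pointwise as $\eps\to0$.
In addition $\widehat\chi_\eps\in L^1(\RR)$ and
$|s\,\widehat\chi_\eps(s)|\le1$ for real $s$.

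\begin{proposition}\label{prop:line}
Suppose that $Q(s)$ is a polynomial of degree at most $m$ in one variable with
values in ${\rm Hom}(\CC^k)$, and that
\begin{equation}\label{eq:M}
\forall s\in\RR,\qquad
\int_0^\infty e^{-\sigma}\,\big\|e^{\sigma Q(s)}\big\|\,d\sigma\ \le\ M .
\end{equation}
Then for $0<\eps<1$,
\begin{equation}\label{eq:line}
\Big\|\frac1{2\pi}\int e^{Q(s)}\,\widehat\chi_\eps(s)\,ds\Big\|
\ \le\ C_{k,m}\,M .
\end{equation}
\end{proposition}

\begin{lemma}\label{lem:reduce}
Assume Hypothesis \ref{hyp:stable}. Proposition \ref{prop:line} implies that
\begin{equation}\label{eq:SX}
\forall g\in X,\ \ \forall t\ge0,\qquad
\|S(t)g\|_{L^\infty(\RR^d)}\ \le\ C_{k,m}\,K\,\|g\|_X .
\end{equation}
\end{lemma}

{\bf Proof of Lemma \ref{lem:reduce}.} {\bf I. Half spaces.} Let $h\in\caA$
and $\ell(x):=\omega\cdot x-c$ with $\omega\ne0$. The Fourier transform of
$\chi_\eps(\ell)\,h$ is the integrable function
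$$
\frac1{2\pi}\int\widehat\chi_\eps(s)\,e^{-isc}\,\widehat h(\xi-s\omega)\,ds .
$$
Multiply by $e^{tP(\xi)}$, invert the transform, and replace $\xi$ by
$\xi+s\omega$. All integrals converge absolutely, and one finds
\begin{equation}\label{eq:rep}
S(t)\big[\chi_\eps(\ell)\,h\big](x)=\frac1{(2\pi)^d}\int e^{ix\cdot\xi}
\Big(\frac1{2\pi}\int e^{Q(s)}\,\widehat\chi_\eps(s)\,ds\Big)\,
\widehat h(\xi)\,d\xi,
\end{equation}
where
$$
Q(s)\ :=\ is\,\ell(x)\,I+t\,P(\xi+s\omega).
$$
For each $t,x,\xi$ this polynomial has degree at most $m$, and
$\|e^{\sigma Q(s)}\|\le K$ for $\sigma\ge0$. So \eqref{eq:M} holds with $M=K$,
and \eqref{eq:rep} is bounded by $C_{k,m}K\|h\|_\caA$. As $\eps\to0$,
$\chi_\eps(\ell)h\to\one_{\ell>0}\,h$ in $L^2$. Since $S(t)$ is continuous on
$L^2$,
\begin{equation}\label{eq:half}
\big\|S(t)[\one_{\omega\cdot x>c}\,h]\big\|_{L^\infty}\ \le\
C_{k,m}\,K\,\|h\|_\caA .
\end{equation}

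{\bf II. General profiles.} For $\gamma\in BV(\RR)$ one has, as an $L^2$ valued
integral,
$$
\gamma(\omega\cdot x)\,h\ =\ \gamma(-\infty)\,h+
\int\one_{\omega\cdot x>c}\,h\ d\gamma(c).
$$
Apply $S(t)$ and pair with a function in $L^1\cap L^2$. Inequality
\eqref{eq:half} and the trivial bound $\|S(t)h\|_{L^\infty}\le K\|h\|_\caA$
give
$$
\big\|S(t)[\gamma(\omega\cdot x)h]\big\|_{L^\infty}\ \le\
C_{k,m}K\,\|\gamma\|_{BV}\|h\|_\caA .
$$
Sum over a representation of $g$ and take the infimum. \qed

\begin{remark}\rm
If one knows only that $\|e^{tP(\xi)}\|\le K(1+t)^\beta$ with $\beta\ge0$, then
in step {\bf I} one can take
$M=K(1+t)^\beta\int_0^\infty e^{-\sigma}(1+\sigma)^\beta d\sigma$. Therefore
$\|S(t)g\|_{L^\infty}\le C(1+t)^\beta\|g\|_X$. Polynomial growth rates pass
from $L^2$ to $L^\infty$ without loss.
\end{remark}

Throughout Sections \ref{sec:resolvent} to \ref{sec:variation}, $Q$, $M$ and
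$\eps$ are as in Proposition \ref{prop:line}.

\section{Resolvent formula for \eqref{eq:line}}\label{sec:resolvent}

Condition \eqref{eq:M} implies that the spectrum of $Q(s)$ lies in $\re z<1$.
The resolvent is the Laplace transform of $e^{\sigma Q(s)}$, so
$\|(z-Q(s))^{-1}\|\le M$ on $\re z=1$. Fix unit vectors $v,w\in\CC^k$. For
$(\tau,s)\in\RR^2$ define
\begin{equation}\label{eq:R}
R(\tau,s):=\big\langle(1+i\tau-Q(s))^{-1}v\,,\,w\big\rangle,\qquad
F(\tau):=\int R(\tau,s)\,\widehat\chi_\eps(s)\,ds .
\end{equation}
Then $|R|\le M$ and $|\partial_\tau R|\le M^2$. Hence $F\in C^1(\RR)$, and $F'$
is computed by differentiating under the integral.

\begin{lemma}\label{lem:resolvent}
The integral in \eqref{eq:line} converges absolutely, and
$$
\Big|\frac1{2\pi}\int\big\langle e^{Q(s)}v,w\big\rangle\,
\widehat\chi_\eps(s)\,ds\Big|\ \le\ \frac e{4\pi^2}\int|F'(\tau)|\,d\tau .
$$
\end{lemma}

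{\bf Proof.} Closing the contour to the left shows that
$$
e^{Q(s)}\ =\ \frac1{2\pi i}\int_{\re z=1}e^z\,(z-Q(s))^{-2}\,dz .
$$
Therefore
\begin{equation}\label{eq:inv}
\big\langle e^{Q(s)}v,w\big\rangle\ =\
\frac i{2\pi}\int e^{1+i\tau}\,\partial_\tau R(\tau,s)\,d\tau .
\end{equation}
For fixed $s$, $\re R$ and $\im R$ are quotients of real polynomials in $\tau$
of degree at most $2k$. Each is either constant or takes no value more than
$2k$ times. Their values lie in $[-M,M]$, so
$\int|\partial_\tau R|\,d\tau\le8kM$. Thus
$\widehat\chi_\eps\,\partial_\tau R\in L^1(\RR^2)$. Multiply \eqref{eq:inv} by
$\widehat\chi_\eps(s)/2\pi$ and use Fubini's Theorem to obtain
$$
\frac1{2\pi}\int\big\langle e^{Q(s)}v,w\big\rangle\,\widehat\chi_\eps(s)\,ds
\ =\ \frac i{4\pi^2}\int e^{1+i\tau}\,F'(\tau)\,d\tau .
$$
The lemma follows. \qed

{\it It remains to bound $\int|F'|\,d\tau$ independently of $\eps$ and of the
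coefficients of $Q$.} Write
\begin{equation}\label{eq:r}
F(\tau)=\int r(\tau,s)\,\frac{ds}s,\qquad
r(\tau,s):=s\,\widehat\chi_\eps(s)\,R(\tau,s).
\end{equation}
On $\RR^2$,
\begin{equation}\label{eq:rprop}
|r|\le M,\qquad r(\tau,0)=0,\qquad \lim_{|s|\to\infty}r(\tau,s)=0 .
\end{equation}
Cramer's rule gives $r=p/q$ with polynomials $p$ and
\begin{equation}\label{eq:q}
q(\tau,s)\ :=\ (\eps+is)\,(\eps^{-1}+is)\,\det\big(1+i\tau-Q(s)\big).
\end{equation}
Both have degree at most $k$ in $\tau$, and $q$ has no zero in $\RR^2$.

\begin{definition}
Denote by $N$ the degree of $q$ in $s$, so $2\le N\le km+2$.
\end{definition}

By \eqref{eq:rprop}, the degree of $p$ in $s$ is less than $N$.

\section{Blaschke product formula for \eqref{eq:r}}\label{sec:blaschke}

For $a$ in the upper half plane $\CC_+:=\{\im a>0\}$ and $y\in\RR$, define
$$
b_a(s):=\frac{(s-a)(s+\bar a)}{(s-\bar a)(s+a)},\qquad
\kappa_a(s):=\frac{(s-a)(s+\bar a)}{s^2+|a|^2},\qquad
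s_y^\pm(a):=\pm\big(\re a+y\,\im a\big).
$$
For real $s$ one has
\begin{equation}\label{eq:parallelogram}
|s-a|^2+|s+a|^2=2\,(s^2+|a|^2),\qquad |b_a(s)|=1,\qquad|\kappa_a(s)|\le1 .
\end{equation}
The last inequality follows from the first identity.

\begin{lemma}\label{lem:blaschke}
Suppose that $r=p/q$ is a rational function of one variable that vanishes at
$0$ and at $\infty$, and that $q$ has no real zeros. Let $a_1,\dots,a_n$ be the
zeros of $q$ in $\CC_+$, in any order and repeated according to multiplicity.
Then
\begin{equation}\label{eq:blaschke}
\int r(s)\,\frac{ds}s\ =\ 2i\sum_\pm\int\ \sum_{l=1}^n
\Big(r\ \kappa_{a_l}\prod_{j<l}b_{a_j}\Big)\big(s^\pm_y(a_l)\big)\
\frac{dy}{1+y^2}\,.
\end{equation}
\end{lemma}

{\bf Proof.} {\bf I.} The product $B:=\prod_jb_{a_j}$ has its poles in the lower
half plane, and its zeros include $a_1,\dots,a_n$ with their multiplicities. So
$rB/s$ has no pole in $\im s\ge0$, and it is $O(|s|^{-2})$ at infinity. By
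Cauchy's Theorem its integral over $\RR$ vanishes. Subtract that integral and
telescope $1-B$ to get
\begin{equation}\label{eq:telescope}
\int r\,\frac{ds}s\ =\ \int r\,(1-B)\,\frac{ds}s\ =\
\sum_{l=1}^n\int r\ \Big(\prod_{j<l}b_{a_j}\Big)\,\frac{1-b_{a_l}}s\ ds .
\end{equation}

{\bf II.} The denominator of $b_a$ minus its numerator is $4is\,\im a$. With
\eqref{eq:parallelogram} this gives, for real $s$,
$$
\frac{1-b_a(s)}s\ =\ \frac{4i\,(\im a)\,(s-a)(s+\bar a)}{|s-a|^2\,|s+a|^2}
\ =\ 2i\,\kappa_a(s)\Big(\frac{\im a}{|s-a|^2}+\frac{\im a}{|s+a|^2}\Big).
$$
The substitution $s=s_y^\pm(a)$ carries the measure
$(\im a)\,|s\mp a|^{-2}ds$ to $(1+y^2)^{-1}dy$. Inserting this in
\eqref{eq:telescope} proves \eqref{eq:blaschke}. \qed

\begin{remark}\rm
The lemma implies that $|\int r\,ds/s|\le4\pi n\sup_\RR|r|$, a form of the
estimate in \cite{Grigoryan}. The feature used next is that the measure in
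\eqref{eq:blaschke} does not depend on the poles.
\end{remark}

\section{Bound for the variation of $F$}\label{sec:variation}

\begin{proposition}\label{prop:variation}
The function $F$ from \eqref{eq:R} satisfies
$\ \int|F'(\tau)|\,d\tau\le336\,\pi\,k\,N^3M$.
\end{proposition}

Write $q=\sum_{j=0}^Nq_j(\tau)\,s^{N-j}$, so $\deg q_j\le k$ and
$q_0\not\equiv0$. Remove from $\RR$ the zeros of $q_0$, and those of the
discriminant in $s$ of the square free part of $q$. What is left is an open set
$U$ with finite complement. On $U$ the roots of the square free part are simple,
so the Implicit Function Theorem provides real analytic functions
$a_j:U\to\CC$ with
$$
q(\tau,s)\ =\ q_0(\tau)\prod_{j=1}^N\big(s-a_j(\tau)\big).
$$
Some of the $a_j$ may coincide. None takes a real value. Hence
$U_j:=\{\tau\in U:a_j(\tau)\in\CC_+\}$ is a union of components of $U$. For
$J=(j_1,\dots,j_\nu)\in\{1,\dots,N\}^\nu$ set
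$$
a_J:=(a_{j_1},\dots,a_{j_\nu}),\qquad U_J:=U_{j_1}\cap\dots\cap U_{j_\nu}.
$$

\begin{lemma}\label{lem:count}
Suppose that $G_1,G_2$ are polynomials in
$\tau,z_1,\dots,z_\nu,\bar z_1,\dots,\bar z_\nu$, of degree at most $n_0$ in
$\tau$ and at most $n_1$ in each of the other $2\nu$ variables. Suppose that on
$\RR\times\CC_+^\nu$, $G_2$ does not vanish and $\Phi:=G_1/G_2$ satisfies
$|\Phi|\le1$. Then
$$
\sum_J\int_{U_J}\Big|\frac d{d\tau}\Phi\big(\tau,a_J(\tau)\big)\Big|\,d\tau
\ \le\ 8\,n_0\,N^{2\nu}+16\,\nu\,n_1\,k\,N^{2\nu-1}.
$$
\end{lemma}

{\bf Proof of Lemma \ref{lem:count}.} {\bf I.} Let
$\phi_J(\tau):=\re\Phi(\tau,a_J(\tau))$. For $c\in[-1,1]$ denote by $n(c)$ the
number of pairs $(J,\tau)$ with
\begin{equation}\label{eq:pairs}
\tau\in U_J,\qquad\phi_J(\tau)=c,\qquad\phi_J'(\tau)\ne0 .
\end{equation}
Changing variable on each interval where $\phi_J'\ne0$ gives
$$
\sum_J\int_{U_J}|\phi_J'|\,d\tau\ =\ \int_{-1}^1n(c)\,dc .
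$$
The imaginary part of $\Phi$ is the real part of $-i\Phi$, which satisfies the
same hypotheses. Therefore {\it it suffices to show that}
\begin{equation}\label{eq:D}
n(c)\ \le\ D\ :=\ 2\,n_0\,N^{2\nu}+4\,\nu\,n_1\,k\,N^{2\nu-1}.
\end{equation}

{\bf II. A polynomial in $\tau$ alone.} Fix $c$. The real valued function
$\re(G_1\overline{G_2})-c\,|G_2|^2$ is a polynomial $G(\tau,z,\bar z)$ of
degree at most $2n_0$ in $\tau$ and at most $2n_1$ in each other variable. Treat
$z$ and $\bar z$ as independent. For $\delta\in\RR$ and $\tau\in U$ define
\begin{equation}\label{eq:Delta}
\Delta_\delta(\tau)\ :=\ |q_0(\tau)|^{2E}\prod_{J,J'}
\Big(G\big(\tau,a_J(\tau),\overline{a_{J'}(\tau)}\big)-\delta\Big),
\qquad E:=2\,n_1\,\nu\,N^{2\nu-1}.
\end{equation}
Here $J$ and $J'$ both run over all of $\{1,\dots,N\}^\nu$.

View the product over $J,J'$ as a polynomial in $\tau$, the $a_j$, and the
$\bar a_j$. There are $N^{2\nu}$ factors, so its degree in $\tau$ is at most
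$2n_0N^{2\nu}$. It is symmetric in $a_1,\dots,a_N$, and separately in
$\bar a_1,\dots,\bar a_N$. As $(J,J')$ varies, a given index occurs
$\nu N^{2\nu-1}$ times as an entry of $J$. So the degree in each $a_j$ is at most
$E$, and likewise in each $\bar a_j$.

A symmetric polynomial of degree at most $E$ in each variable is a polynomial of
total degree at most $E$ in the elementary symmetric functions. Here those
functions are the $\pm q_j/q_0$ and their conjugates. For real $\tau$, both
$q_j(\tau)$ and $\overline{q_j(\tau)}$ are polynomials of degree at most $k$.
The factor $|q_0|^{2E}$ clears the denominators. Thus $\Delta_\delta$ is the
restriction to $U$ of a single polynomial, of degree at most
$2n_0N^{2\nu}+2kE=D$. Evaluating \eqref{eq:Delta} at one point of $U$ shows that
this polynomial is nonzero for all but finitely many $\delta$.

{\bf III. Counting.} Take any $n'$ distinct pairs $(J,\tau)$ satisfying
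\eqref{eq:pairs}. For each of them, $\tau$ is a simple zero of the real function
$$
g_J\ :=\ G\big(\cdot\,,a_J,\overline{a_J}\big)\ =\ |G_2|^2\,(\phi_J-c).
$$
Simple zeros persist under small perturbations. So for all small $\delta$ there
are $n'$ distinct pairs $(J,\tau')$ with $\tau'\in U$ and $g_J(\tau')=\delta$.
The functions $g_J-\delta$ are the factors of \eqref{eq:Delta} with $J'=J$, and
all the factors are analytic on $U$. Hence $\Delta_\delta$ has at least $n'$
zeros counted with multiplicity. Choosing $\delta$ with
$\Delta_\delta\not\equiv0$ gives $n'\le D$. This proves \eqref{eq:D}. \qed

{\bf Proof of Proposition \ref{prop:variation}.} {\bf I.} Fix $y\in\RR$ and a
sign, and abbreviate $s(z):=s_y^\pm(z)$. This function is real valued and linear
in $(z,\bar z)$. Define
$$
\Phi_1(\tau,z):=M^{-1}\,r\big(\tau,s(z)\big)\,\kappa_z\big(s(z)\big),\qquad
\Phi_2(z_1,z_2):=b_{z_2}\big(s(z_1)\big).
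$$
Their denominators are $M\,q(\tau,s(z))\,(s(z)^2+z\bar z)$ and
$(s(z_1)-\bar z_2)(s(z_1)+z_2)$. These do not vanish for $\tau\in\RR$ and
$z,z_1,z_2\in\CC_+$. By \eqref{eq:rprop} and \eqref{eq:parallelogram},
$|\Phi_1|\le1$ and $|\Phi_2|=1$ there.

Apply Lemma \ref{lem:count} to $\Phi_1$ with $\nu=1$, $n_0=k$, $n_1=N+2$. Since
$N\ge2$,
\begin{equation}\label{eq:Phi1}
\sum_l\int_{U_l}\Big|\frac d{d\tau}\Phi_1(\tau,a_l)\Big|\,d\tau\ \le\
8kN^2+16\,(N+2)\,kN\ \le\ 20\,kN^3 .
\end{equation}
Apply it to $\Phi_2$ with $\nu=2$, $n_0=0$, $n_1=2$ to find
\begin{equation}\label{eq:Phi2}
\sum_{l,j}\int_{U_l\cap U_j}\Big|\frac d{d\tau}\Phi_2(a_l,a_j)\Big|\,d\tau
\ \le\ 64\,kN^3 .
\end{equation}

{\bf II.} For $\tau\in U$, Lemma \ref{lem:blaschke} reads
$$
F(\tau)=2iM\sum_\pm\int T_y^\pm(\tau)\,\frac{dy}{1+y^2},\qquad
T^\pm_y(\tau):=\sum_{l\,:\,\tau\in U_l}\Phi_1(\tau,a_l)
\prod_{j<l\,:\,\tau\in U_j}\Phi_2(a_l,a_j).
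$$
The index sets are constant on each component of $U$, and every factor has
modulus at most one. Leibniz' rule with \eqref{eq:Phi1} and \eqref{eq:Phi2}
yields, for every $y$ and both signs,
$$
\int_U\big|\partial_\tau T_y^\pm\big|\,d\tau\ \le\ 84\,kN^3 .
$$
Consequently, for any nonoverlapping intervals $[\tau_j,\tau_j']\subset U$,
$$
\sum_j\big|F(\tau_j')-F(\tau_j)\big|\ \le\
2M\sum_\pm\int84\,kN^3\,\frac{dy}{1+y^2}\ =\ 336\,\pi\,kN^3M .
$$
Since $F\in C^1(\RR)$ and $\RR\setminus U$ is finite, the supremum of the left
hand side is $\int_\RR|F'|\,d\tau$. \qed

\section{Proofs of Proposition \ref{prop:line}, Theorem \ref{thm:main}, and the
Corollaries}\label{sec:proofs}

{\bf Proof of Proposition \ref{prop:line}.} Combine Lemma \ref{lem:resolvent}
with Proposition \ref{prop:variation}, and take the supremum over unit vectors
$v,w$. The left hand side of \eqref{eq:line} is at most $(84\,e/\pi)\,kN^3M$.
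Finally, $84\,e/\pi<73$ and $N\le km+2$. \qed

{\bf Proof of Theorem \ref{thm:main}.} {\bf i.} By Lemma \ref{lem:reduce},
estimate \eqref{eq:SX} holds. Pair Duhamel's formula
$$
u(t)\ =\ S(t)g+\int_0^tS(t-\sigma)f(\sigma)\,d\sigma
$$
with a function $\psi\in L^1\cap L^2$. By \eqref{eq:SX} the result is at most
$C_{k,m}K\big(\|g\|_X+\int_0^t\mu\big)\|\psi\|_{L^1}$ in absolute value. This
proves \eqref{eq:main}.

{\bf ii.} Fix $\eta\in\RR^d$, a unit vector $v$, and $0\le\varphi\in C_0^\infty$
with $\int\varphi=1$. Define $g_n$ by
\begin{equation}\label{eq:concentrate}
\widehat g_n(\xi)\ :=\ (2\pi n)^d\,\varphi\big(n(\xi-\eta)\big)\,v .
\end{equation}
Then $\|g_n\|_X\le\|g_n\|_\caA=1$. The function $S(t)g_n$ is continuous, and its
value at $x=0$ tends to $e^{tP(\eta)}v$. Hence $|e^{tP(\eta)}v|\le C_*$. \qed

{\bf Proof of Corollary \ref{cor:conj}.} Extend the restrictions of $g$ to
$\pm x_1>0$ to functions $h_\pm\in H^s(\RR^d)$ of comparable norm. Then
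$g=\one_{x_1>0}h_++\one_{x_1<0}h_-$, so
$\|g\|_X\le C\|g\|_{H^s(\{x_1\ne0\})}$. The same holds for $f(t)$. Thus
Hypothesis \ref{hyp:data} is satisfied and Theorem \ref{thm:main} applies. The
sources of \cite{Rauch} vanish for $t\notin[0,T]$ and are bounded in $t$ with
values in $H^s(\{x_1\ne0\})$ for every $s$. The last assertion follows. \qed

{\bf Proof of Corollary \ref{cor:deriv}.} Write $x=(x_1,x')$, $\xi=(s,\xi')$ and
$\langle\xi'\rangle=(1+|\xi'|^2)^{1/2}$. Constants are independent of $t\ge0$ and
$\xi'$.

{\bf I.} Differentiating the data gives
$$
\partial^\alpha_xg\ =\ g_\alpha+\sum_{0\le n<\alpha_1}\delta^{(n)}(x_1)\,
\beta_n(x'),\qquad g_\alpha\in X,\quad\beta_n\in\caS(\RR^{d-1}).
$$
Theorem \ref{thm:main} bounds $S(t)g_\alpha$. Let $W_n$ be the distribution in
$x_1$ whose Fourier transform is $s^ne^{-itA(s,\xi')}$. The
$\widehat\beta_n$ decrease rapidly, so {\it it suffices to show that outside
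$t\,{\rm Spec}\,A_1$,}
\begin{equation}\label{eq:Wn}
\|W_n\|\ \le\ C\,\big((1+t)\langle\xi'\rangle^2\big)^{n+1}.
\end{equation}

{\bf II. Expansion for large $s$.} Strong hyperbolicity implies that $A_1$ is
diagonalizable with real eigenvalues $\lambda$. Surround them by small disjoint
circles. There is a $c>0$ so that for complex $|z|\le c/\langle\xi'\rangle$, the
corresponding Riesz projectors $\pi_\lambda(z)$ of $A_1+zA(0,\xi')$ are
holomorphic, uniformly bounded, and sum to $I$. Since
$(A_1-\lambda)\pi_\lambda(0)=0$, the function
$$
D_\lambda(z)\ :=\ z^{-1}\big(A_1+zA(0,\xi')-\lambda\big)\,\pi_\lambda(z)
$$
is holomorphic on the same disk. The maximum principle gives
$\|D_\lambda\|\le C\langle\xi'\rangle$. Schwarz's Lemma then gives
$\|D_\lambda(z)-D_\lambda(0)\|\le C\langle\xi'\rangle^2|z|$. For real $z=1/s$,
\begin{equation}\label{eq:block}
e^{-itD_\lambda(z)}\ =\ e^{it\lambda s}\,e^{-itA(s,\xi')}\,\pi_\lambda(z)
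+I-\pi_\lambda(z).
\end{equation}
Letting $s\to\infty$ shows that $\|e^{-itD_\lambda(0)}\|\le C$. By Gronwall's
inequality,
$$
\big\|e^{-itD_\lambda(z)}\big\|\ \le\
C\exp\big(C\,t\,\langle\xi'\rangle^2|z|\big).
$$
Set $\rho:=2c^{-1}(1+t)\langle\xi'\rangle^2$. Then
$e^{-itD_\lambda(z)}\pi_\lambda(z)$ is uniformly bounded on $|z|\le2/\rho$.
Cauchy's inequalities and \eqref{eq:block} show that for real $|s|\ge\rho$,
\begin{equation}\label{eq:laurent}
e^{-itA(s,\xi')}=\sum_\lambda e^{-it\lambda s}\sum_{j\ge0}E_{\lambda,j}\,s^{-j},
\qquad\|E_{\lambda,j}\|\le C\,(\rho/2)^j .
\end{equation}

{\bf III.} The frequencies $|s|\le\rho$ contribute at most $C\rho^{n+1}$ to
$W_n$. For an integer $\nu$, the inverse Fourier transform of
$s^\nu\one_{|s|>\rho}$ is bounded on $\RR\setminus0$ by an absolute constant
times $\rho^{\nu+1}$. For $\nu\le-2$ this is by absolute convergence. For
$\nu=-1$ it is the boundedness of the sine integral. For $\nu\ge0$ the transform
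agrees off the origin with that of $-s^\nu\one_{|s|\le\rho}$. The factor
$e^{-it\lambda s}$ translates by $t\lambda$. By \eqref{eq:laurent}, outside
$t\,{\rm Spec}\,A_1$ the frequencies $|s|>\rho$ therefore contribute at most
$C\sum_j(\rho/2)^j\rho^{\,n-j+1}=2C\rho^{n+1}$. This proves \eqref{eq:Wn}. \qed

\appendix

\section{Growth of the constant with the size of the system}\label{sec:lower}

\begin{proposition}
Let $d=2$ and $k=2n+1\ge3$. Suppose that $\|S(1)g\|_{L^\infty}\le C_*\|g\|_X$
for all $g\in X$ and all systems \eqref{eq:hom} with real symmetric $k\times k$
coefficients. Then $C_*\ge(k-1)/(4\pi)$.
\end{proposition}

{\bf Proof.} {\bf I.} The profile $\gamma(y):=\chi_\eps(y)-\chi_\eps(-y)$
satisfies $\|\gamma\|_{BV}\le4$ and
$$
\widehat\gamma(s)\ =\ -2i\Big(\frac s{s^2+\eps^2}-\frac s{s^2+\eps^{-2}}\Big).
$$
Formula \eqref{eq:rep} holds with $\gamma$ in place of $\chi_\eps$. Use it with
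$\ell=x_1$, $t=1$, $x=0$, and let $\widehat h$ concentrate at $(0,1)$ as in
\eqref{eq:concentrate}. This gives
\begin{equation}\label{eq:test}
\Big\|\frac1{2\pi}\int e^{-iA(s,1)}\,\widehat\gamma(s)\,ds\Big\|\ \le\ 4\,C_* .
\end{equation}

{\bf II.} With $\Lambda>0$ and the column vector
$b:=(1,0,1,0,\dots,1,0)\in\RR^{2n}$, define $A_1,A_2$ by
$$
sA_1+A_2\ =\ \begin{pmatrix}0&\Lambda\,b^T\\ \Lambda\,b&\Lambda^2D(s)\end{pmatrix},
\qquad
D(s):=\bigoplus_{j=1}^n\begin{pmatrix}5^{-j}s&1\\1&-5^{-j}s\end{pmatrix}.
$$
Then
$$
\phi(s)\ :=\ b^TD(s)^{-1}b\ =\ \sum_{j=1}^n\psi(5^{-j}s),\qquad
\psi(s):=\frac s{1+s^2}\,.
$$
For nonreal $z$, the upper left entry of $(z-A(s,1))^{-1}$ is
$$
\big(z-\Lambda^2\,b^T(z-\Lambda^2D(s))^{-1}b\big)^{-1}.
$$
It tends to $(z+\phi(s))^{-1}$ as $\Lambda\to\infty$. So the spectral measure of
$A(s,1)$ at the first basis vector converges weakly to the unit mass at
$-\phi(s)$. Hence the upper left entry of $e^{-iA(s,1)}$ tends to
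$e^{i\phi(s)}$. In \eqref{eq:test} let $\Lambda\to\infty$, use that $\phi$ and
$\widehat\gamma$ are odd, and then let $\eps\to0$. Dominated convergence yields
\begin{equation}\label{eq:sin}
\frac2\pi\,\Big|\int_0^\infty\sin\phi(s)\,\frac{ds}s\Big|\ \le\ 4\,C_* .
\end{equation}

{\bf III.} For $s>0$, $0\le\psi(s)\le\min\{1/2,s,1/s\}$. Therefore
$0\le\phi\le2\,(1/2+1/4)<\pi/2$, and $\sin\phi\ge2\phi/\pi$. Since
$\int_0^\infty\phi\,ds/s=n\pi/2$, the integral in \eqref{eq:sin} is at least
$n$. Thus $C_*\ge n/(2\pi)$. \qed

\section{Discontinuities that are not planar}\label{sec:corner}

The following standard computations concern the symmetric system of acoustics,
$$
\partial_tp+{\rm div}\,v=0,\qquad\partial_tv+\nabla p=0 .
$$

\begin{example}\rm
Let $d=2$, $p(0)=0$ and $v(0)=(\one_{x_1>0}\one_{x_2>0}\,,\,0)$. Then
$\partial_tv_2=-\partial_{x_2}p$ solves the wave equation with Cauchy data
$(0,\delta)$. So it equals $(2\pi)^{-1}(t^2-|x|^2)^{-1/2}$ for $|x|<t$ and
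vanishes for $|x|>t$. Integrating in time,
$$
v_2(t,x)\ =\ \frac1{2\pi}\,{\rm arccosh}\frac t{|x|}\,,\qquad0<|x|<t .
$$
This is unbounded for every $t>0$. By finite speed of propagation, the
singularity remains for $t\le1$ when the data are cut off outside a large ball.
Thus sums of planar fronts are allowed in Theorem \ref{thm:main}, but products
are not.
\end{example}

\begin{example}\rm
Let $d=3$, $v(0)=0$ and $p(0)=\one_{|x|<1}$. The formula for radial waves gives
$p=(|x|-t)/(2|x|)$ in the region $|1-t|<|x|<1+t$. This is unbounded near the
focus $t=1$, $x=0$.
\end{example}

\end{document}
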